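# The Bachmann–Howard principle without ordinal analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund proved that his higher Bachmann–Howard principle is equivalent to $\Pi^1_1$-comprehension and to the existence of admissible sets. The known proofs of the hard direction carry out an ordinal analysis of Kripke–Platek set theory. We replace it by a half-page minimal counterexample argument about partial rank functions. We also shorten the converse, and we obtain an admissible set from a single instance of the principle without axiom beta.

## 1. Introduction

Let PRS be primitive recursive set theory with infinity. It has a symbol for every set function that is primitive recursive in $\omega$. It proves separation, and hence induction along well-orders, for primitive recursive properties. *Countability* says that every set is countable. *Beta* says that every well-founded relation has a Mostowski collapse. An *admissible set* is a transitive model of Kripke–Platek set theory with infinity.

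Following [4], a *well-ordering principle* consists of primitive recursive functions $\alpha\mapsto(T_\alpha,<)$ and $s\mapsto|s|$, possibly with a set parameter, such that:

- **(W1)** Each $T_\alpha$ is a well-order.
- **(W2)** $T_\alpha$ is a suborder of $T_\beta$ for $\alpha<\beta$, and $T_\lambda=\bigcup_{\alpha<\lambda}T_\alpha$ for limit $\lambda$.
- **(W3)** $|s|=\min\{\alpha: s\in T_{\alpha+1}\}$ if this exists, and otherwise $|s|$ is the non-ordinal $\{1\}$.

A *collapse* of $T_\alpha$ is a function $\vartheta:T_\alpha\to\alpha$ such that, for all $s,t\in T_\alpha$:

- **(B1)** $|s|<\vartheta(s)$.
- **(B2)** If $s<t$ and $|s|<\vartheta(t)$, then $\vartheta(s)<\vartheta(t)$.

The *higher Bachmann–Howard principle* is the scheme: if $T$ is a well-ordering principle, then some $T_\alpha$ has a collapse.

**Theorem 1** (Freund [4]). *Over PRS + Countability + Beta, the following are equivalent:*

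- (i) *$\Pi^1_1$-comprehension;*
- (ii) *the higher Bachmann–Howard principle;*
- (iii) *every set is an element of an admissible set.*

Freund also proves a local form of (ii)⇒(iii) over PRS alone.

**Theorem 2.** *There is a primitive recursive family $T^e$ for which PRS proves the following. Let $e$ map $\omega$ onto a transitive set $u$. If the Bachmann–Howard principle holds for the single instance $T^e$, then there is an admissible set $A$ with $u\in A$, and hence $u\subseteq A$.*

### Previous proofs

The proof in [4] extends a search tree to an infinite derivation and labels it with a system of $\varepsilon$-number notations. It then performs cut elimination and operator-controlled collapsing on codes for derivations.

The streamlined versions [5, 6] follow the same plan and show that it suffices to assume the principle for dilators. For dilators, [7] lowers the base theory to $\mathsf{RCA}_0$. The later characterizations of $\Pi^1_1$-comprehension in [1, 2] obtain their reversals by reduction to Freund's theorem. I know of no earlier proof that avoids ordinal analysis. Freund asked for a set-theoretic or recursion-theoretic proof in [4, Remark 2.7].

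### What is new

The theorems are Freund's; the contribution is their proof.

- Section 3 proves the hard direction (ii)⇒(i) directly. It uses no derivations, cut elimination, notation systems or constructible sets. It also covers the hard direction of the dilator theorem of [6].
- Section 4 proves (iii)⇒(ii) by a greedy construction, without the recursion theorem.
- Section 6 proves Theorem 2 by the method of Section 3, with a simpler family than Freund's. The appendix shows that the method also applies to his family.

The implication (i)⇒(iii) is classical [8], and [4] quotes it. Section 5 includes a proof, so that Theorems 1 and 2 rely on no result of [4–7].

The use of a tree whose branches are the desired objects goes back to Schütte. In this setting it is due to Buchholz [3], Rathjen and Freund (see [4]). Testing a node at the stage given by its collapse is suggested by the boundedness and collapsing lemmas of ordinal analysis.

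## 2. Standard facts

We use the following facts, all available in PRS.

- **(F1)** For every $\Pi^1_1$-formula $\varphi(i)$ there is a sequence of trees $R_i\subseteq\omega^{<\omega}$ such that $\varphi(i)$ holds exactly when $R_i$ has no infinite branch [11, Lemma V.1.4].
- **(F2)** No $\Sigma^1_1$-formula, even with parameters, defines the class of well-orders on subsets of $\omega$ [11, Theorem V.1.9].
- **(F3)** Admissible sets satisfy $\Sigma$-collection and $\Sigma$-recursion [10, Chapter I]. They are closed under each primitive recursive set function, and that function is $\Sigma$-definable over them [9].
- **(F4)** Satisfaction in set structures and truth of bounded formulas are primitive recursive. So is the constructible hierarchy $L_\xi(u)$ over a transitive set $L_0(u)=u$ [9].

Finite sequences from a linear order carry the *Kleene–Brouwer order*: $\sigma<\tau$ if $\sigma$ properly extends $\tau$, or if $\sigma$ has the smaller entry at the first position where the two differ. Branches are always infinite.

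**(KB)** *A tree of finite sequences from a well-ordered set that has no branch is well-ordered by the Kleene–Brouwer order.*

To see this in PRS, let $Z$ be a nonempty set of nodes and start with $\sigma=\langle\rangle$. While $\sigma$ has a proper extension in $Z$, append the least $c$ such that $\sigma^\frown c$ is an initial segment of a member of $Z$. This primitive recursion stops because there is no branch. It stops at the least element of $Z$.

## 3. From collapses to comprehension: (ii)⇒(i)

Let $\prec$ be a relation on $\omega$. Call $n$ *well-founded* if no infinite $\prec$-descending sequence starts at $n$. It suffices to show that the well-founded numbers form a set. Indeed, we can then take $\prec$ to be the child relation on the disjoint union of the trees in (F1).

The *labels over $\alpha$* are, in increasing order:

- the ordinals below $\alpha$;
- symbols $p_0<p_1<\cdots$, called *pointers*;
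- a largest symbol $*$.

An ordinal in position $n$ of a sequence proposes a rank for $n$. A pointer $p_k$ in position $n$ claims that a descending sequence from $n$ continues with $k$.

Call a finite sequence $\sigma$ of labels *consistent* if $*$ does not occur in it and, for all positions $m,n$ of $\sigma$:

- **(a)** If $\sigma_n$ is an ordinal and $m\prec n$, then $\sigma_m$ is an ordinal below $\sigma_n$.
- **(b)** If $\sigma_n=p_k$, then $k\prec n$, and $\sigma_k$ is a pointer if it is defined.

Let $D_\alpha$ consist of $\langle\rangle$ and all $\sigma^\frown c$, where $\sigma$ is consistent and $c$ is *any* label over $\alpha$. This is a tree, and we give it the Kleene–Brouwer order. For a node $\sigma$, let $|\sigma|$ be its largest ordinal entry, or $0$ if there is none. The family $D$ is primitive recursive in $\prec$ and satisfies (W2) and (W3).

**Lemma 3.** *If some $D_\alpha$ has a branch $f$, then the well-founded numbers form a set.*

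*Proof.* Every finite initial segment of $f$ is consistent. If $f(n)$ is an ordinal, then (a) would turn a descending sequence from $n$ into a descending sequence of ordinals. So $n$ is well-founded. If $f(n)$ is a pointer, then by (b) we obtain an infinite descending sequence by following the pointers. The required set is therefore $\{n: f(n)\text{ is an ordinal}\}$. ∎

**Lemma 4.** *No $D_\alpha$ has a collapse.*

*Proof.* Suppose that $\vartheta:D_\alpha\to\alpha$ is a collapse. By primitive recursion define the increasing sets
$$W_\xi=\{n:\forall m\prec n\ \exists\eta<\xi\ (m\in W_\eta)\}.$$
Let $r(n)$ be the least $\xi<\alpha$ with $n\in W_\xi$, or $\alpha$ if there is none. For all $\xi<\alpha$ we have
$$r(n)\le\xi\iff r(m)<\xi\text{ for all }m\prec n.\tag{1}$$

Call $\sigma\in D_\alpha$ *good* if each entry $\sigma_n$ is either

- the ordinal $r(n)$, or
- a pointer $p_k$ with $k\prec n$ and $r(k)\ge\vartheta(\sigma)$.

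The empty sequence is good. Choose a good $\sigma$ for which $\gamma=\vartheta(\sigma)$ is least.

First we check that $\sigma$ is consistent. If $\sigma_n$ is an ordinal, then $r(n)<\gamma$ by (B1). If $\sigma_n$ is a pointer, then $r(n)>\gamma$ by (1). So $\sigma_n$ is an ordinal exactly when $r(n)<\gamma$. This gives (b), and together with (1) it gives (a).

Thus every $\sigma^\frown c$ lies in $D_\alpha$. Now let $n$ be the length of $\sigma$, and put $\delta=\vartheta(\sigma^\frown *)$. Since $|\sigma^\frown p_k|=|\sigma^\frown *|=|\sigma|$, conditions (B1) and (B2) give
$$\vartheta(\sigma^\frown p_k)<\delta<\gamma\qquad\text{for all }k.$$

Let $k\prec n$. By minimality, $\sigma^\frown p_k$ is not good. Its old entries still meet the requirement, because the value of $\vartheta$ has decreased. So the new entry fails it, and
$$r(k)<\vartheta(\sigma^\frown p_k)<\delta.$$

This holds for every $k\prec n$, so (1) yields $r(n)\le\delta<\gamma$. Hence $\tau=\sigma^\frown r(n)$ is a node with $|\tau|<\gamma$. By (B2) we have $\vartheta(\tau)<\gamma$. But then $\tau$ is good, which contradicts minimality. ∎

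Now assume (ii). By Lemma 4, $D$ is not a well-ordering principle, so some $D_\alpha$ is not well-ordered. By (KB) it has a branch, and Lemma 3 gives (i). ∎

**Remark on dilators.** The definition of $D_\alpha$ makes sense with any linear order $X$ in place of $\alpha$. Order embeddings act entrywise, and the support of a node is the set of its entries in $X$. If the well-founded numbers do not form a set, then $D$ is a dilator, by (KB) and the proof of Lemma 3. By Beta, a well-founded Bachmann–Howard fixed point in the sense of [6] may be taken to be an ordinal. Its collapse satisfies (B1) and (B2), with $|s|<\xi$ read as "every element of the support of $s$ is below $\xi$". The proof of Lemma 4 is unchanged under this reading. So the principle for dilators already implies (i).

## 4. From admissible sets to collapses: (iii)⇒(ii)

Let $T$ be a well-ordering principle. Let $A$ be an admissible set that contains its parameter, and put $\kappa=A\cap\mathrm{Ord}$.

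At each stage $\gamma$ with $0<\gamma<\kappa$, give the value $\vartheta(s)=\gamma$ to the least $s\in T_\gamma$ that has no value yet, if there is one. This is a primitive recursion on $\gamma$.

Condition (B1) holds because $s\in T_\gamma$ and $\gamma>0$ imply $|s|<\gamma$. For (B2), suppose that $s<t$ and $|s|<\gamma=\vartheta(t)$. Then $s\in T_\gamma$. Since $t$ was chosen at stage $\gamma$, the element $s$ already had a smaller value.

It remains to show that every element of $T_\kappa$ receives a value. Suppose that $t$ is the least one that does not. By (F3) we have $t\in T_{|t|+1}\in A$.

For $|t|<\xi<\kappa$, the set $\{s\in T_\xi:s<t\}$ belongs to $A$, and all its members receive values. By $\Sigma$-collection these values are bounded below $\kappa$. Let $h(\xi)<\kappa$ be the least ordinal above $\xi$ and all these values. The function $h$ is $\Sigma$-definable over $A$, so $\Sigma$-recursion gives
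$$\lambda=\sup_{n<\omega}h^n(|t|+1)<\kappa.$$
By (W2), every $s<t$ in $T_\lambda$ has a value below $\lambda$. Hence $t$ receives a value at stage $\lambda$, a contradiction. ∎

## 5. The classical implication: (i)⇒(iii)

This argument combines pseudohierarchies [11, §V.4] with the idea of Ville's truncation lemma [10, §II.8].

Given a set $v$, let $u$ be the transitive closure of $\{v,\omega\}$. By Countability, fix a copy of $(u,\in)$ on $\omega$. Consider structures $N=(\omega,E,P)$, where $E$ interprets membership and the elements of $P$ are called *levels*. Call $N$ a *hierarchy* if:

1. $N$ satisfies extensionality, and foundation for all formulas in $E$ and $P$.
2. The levels are transitive and linearly ordered by $E$. Each has an immediate successor. The members of the first level form a copy of $(u,\in)$.
3. If a level is not the first, each of its members is a subset of an earlier level.
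4. Pairing, union and $\Delta_0$-separation, applied to members of a level, yield members of the next level.

For limit $\lambda$, Countability shows that $L_\lambda(u)$, with levels $L_\xi(u)$ for $\xi<\lambda$, is isomorphic to a hierarchy. By Beta, every well-order $X$ on a subset of $\omega$ therefore satisfies

> $X$ is a linear order that embeds into the levels of some hierarchy.

This statement is $\Sigma^1_1$, since we can also quantify existentially over the satisfaction relation. By (F2), there is a hierarchy $N$ whose levels are not well-ordered.

Use (i) to form the set $I$ of those levels below which the levels are well-ordered. It contains the first level and is closed under successors. The set $P\setminus I$ is nonempty and has no least element.

Let $W$ consist of all members of levels in $I$. Then $W$ is $E$-transitive and $I\subseteq W$. Moreover, $E$ is well-founded on $W$: given a nonempty subset, take the first level that meets it and apply condition 2 or 3. By Beta, $(W,E)$ is isomorphic to a transitive set $A\supseteq u$. This set contains $v$ and $\omega$. By condition 4 it satisfies pairing, union and $\Delta_0$-separation.

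For collection, suppose that $W\models\forall x\in a\,\exists y\,\psi$ with $\psi$ bounded. Every level $b\notin I$ includes $W$, so that
$$N\models\forall x\in a\,\exists y\in b\,\psi.$$
By foundation in $N$, there is a least level $b$ with this property. Since $P\setminus I$ has no least element, $b\in I\subseteq W$. Thus $A$ is admissible, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We work in PRS. Let $e$ map $\omega$ onto the transitive set $u$, and put
$$H_\beta=L_{\omega\cdot(2+\beta)}(u).$$
These sets are transitive and increasing, and $H_\beta\in H_{\beta+1}$. Each contains $u$ and $\omega$ and is closed under pairing, union and $\Delta_0$-separation.

We well-order them in the usual way. Number the members of $u$ by their least $e$-index. Number each new member of $L_{\xi+1}(u)$ by the least ordinal code of a definition of it, placing these codes above all earlier numbers. This primitive recursion gives compatible injections into the ordinals, and hence compatible well-orders. We modify these orders by making $\emptyset$ the *largest* element. It will play the role of $*$.

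### The tree

Consider the following requirements on a set $w$, where $\psi$ ranges over bounded formulas:

- **(R1)** $w=c$, for a constant $c\in u\cup\{u,\omega\}$.
- **(R2)** Any one of $w=\{a,b\}$, $\;w=\bigcup a$, $\;w=\{x\in a:\psi(x,\vec q)\}$, and $(a=\emptyset\lor w\in a)$.
- **(R3)** $\big(\forall x\in a\,\exists z\in w\,\psi(x,z,\vec q)\big)\ \lor\ \big(w\in a\land\neg\psi(w,y,\vec q)\big)$.

With $y$ read universally, (R3) says that $w$ is a bound for an instance of collection or a counterexample to its premise.

There are countably many ways to choose a requirement and to assign variables $v_i$ to $a,b,\vec q$. Using $e$, list all these choices so that the $n$th involves only variables $v_i$ with $i<n$, padding the list with $w=\omega$. Let $\varphi_n(v_0,\dots,v_n,y)$ be the $n$th formula, with $v_n$ in place of $w$.

A finite sequence $\sigma$ is *correct on $Y$* if $\varphi_i(\sigma_0,\dots,\sigma_i,y)$ is true for all positions $i$ of $\sigma$ and all $y\in Y$. It is *consistent* if it is correct on its own range. Let $S$ be the tree consisting of $\langle\rangle$ and all $\sigma^\frown w$ with $\sigma$ consistent. Define
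$$T^e_\alpha=\{(\sigma,\beta):\ \beta<\max(\alpha,1),\ \sigma\in S\cap (H_{\beta+1})^{<\omega}\}.$$
Compare pairs first by the Kleene–Brouwer order on $\sigma$, and then by $\beta$. Put $|(\sigma,\beta)|=\beta$. This family is primitive recursive in $e$ and satisfies (W2) and (W3).

**Lemma 5.** *If some $T^e_\alpha$ is not well-ordered, then $u$ belongs to an admissible set.*

*Proof.* A lexicographic product of two well-orders is a well-order. So by (KB), the tree $S\cap(H_{\alpha+1})^{<\omega}$ has a branch $f$. Let $M$ be its range. Then $\varphi_n(f(0),\dots,f(n),y)$ is true for all $n$ and all $y\in M$.

Suppose that $a,\vec q\in M$ and $\exists x\in a\,\psi(x,\vec q)$ is true. By (R2), the set $\{x\in a:\psi(x,\vec q)\}$ lies in $M$ and has a member in $M$. By induction on formulas, bounded formulas are therefore absolute for $(M,\in)$.

It follows that $M$ satisfies extensionality. By (R1) and (R2) it satisfies infinity, pairing, union and $\Delta_0$-separation. By (R3) it satisfies $\Delta_0$-collection.

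The transitive collapse of $(M,\in)$ exists by primitive recursion on $\in$, and it is admissible. The collapsing map fixes $u$, because $u\cup\{u\}$ is a transitive subset of $M$. ∎

**Lemma 6.** *No $T^e_\alpha$ has a collapse.*

*Proof.* Suppose that $\vartheta:T^e_\alpha\to\alpha$ is a collapse. Call $(\sigma,\beta)\in T^e_\alpha$ *good* if $\sigma$ is correct on $H_{\vartheta(\sigma,\beta)}$. The pair $(\langle\rangle,0)$ is good. Choose a good pair for which $\gamma=\vartheta(\sigma,\beta)$ is least, and let $n$ be the length of $\sigma$.

By (B1), the entries of $\sigma$ lie in $H_{\beta+1}\subseteq H_\gamma$, so $\sigma$ is consistent. Let $\beta\le\xi<\gamma$ and $w\in H_{\xi+1}$. Then $(\sigma^\frown w,\xi)$ lies in $T^e_\alpha$, and its value is below $\gamma$ by (B2). So it is not good. Since $\sigma$ is correct on $H_\gamma$, the new requirement must fail:
$$\neg\varphi_n(\sigma,w,y)\quad\text{for some }y\in H_{\vartheta(\sigma^\frown w,\,\xi)}.\tag{2}$$

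Any requirement (R1) or (R2) is met by some $w\in H_{\beta+1}$. So (2), with $\xi=\beta$, forces $\varphi_n$ to be of the form (R3), with $a,\vec q$ among the entries of $\sigma$.

Put $\delta=\vartheta(\sigma^\frown\emptyset,\beta)$, so that $\beta<\delta<\gamma$. Each $x\in a$ lies in $H_{\beta+1}$. Since $\emptyset$ is largest, (B2) gives $\vartheta(\sigma^\frown x,\beta)\le\delta$. Now (2), with $w=x$ and $\xi=\beta$, provides $y\in H_\delta$ with $\psi(x,y,\vec q)$. Therefore
$$\forall x\in a\,\exists z\in H_\delta\,\psi(x,z,\vec q).$$
This contradicts (2) for $w=H_\delta$ and $\xi=\delta$. ∎

By Lemma 6, the Bachmann–Howard principle for $T^e$ implies that (W1) fails. Lemma 5 then proves Theorem 2. ∎

## Appendix. Freund's original family

In [4], the local theorem is stated for a particular family $\varepsilon(S^u_{\omega^\alpha})$. Sections 1–2 there check that it is a well-ordering principle if no admissible set includes $u$. The ordinal analysis in Sections 3–5 shows that it has no collapse. Nothing above uses this family, but our method replaces that analysis too. We use the notation of [4] and write $L_\xi$ for $L_\xi(u)$.

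Suppose that $\vartheta$ is a collapse of $\varepsilon(S^u_{\omega^\alpha})$. Then $0<\vartheta(0)<\alpha$, so $\omega<\omega^\alpha$. For $\omega\le\beta<\omega^\alpha$ and $\sigma\in S^u_{\beta+1}$, put
$$\Theta(\sigma,\beta)=\vartheta(\varepsilon_\sigma+\beta).$$
The rank of an ordinal term $\beta$ is at most $\beta$ and is monotone in $\beta$. So $\vartheta$ is strictly increasing on ordinal terms. The terms $\beta$, $\beta+1$ and $\varepsilon_\sigma+\beta$ have equal rank. Hence $\beta+1\le\vartheta(\beta+1)<\Theta(\sigma,\beta)$. Also, $\Theta(\sigma^\frown w,\xi)<\Theta(\sigma,\beta)$ whenever the left side is defined and $\xi<\Theta(\sigma,\beta)$.

Call $(\sigma,\beta)$ *good* if, in the sequent $l(\sigma)$, every $\Sigma$-formula is false in $L_{\Theta(\sigma,\beta)}$ and every $\Pi_1$-formula is false in $L_{\beta+1}$. The pair $(\langle\rangle,\omega)$ is good. Take a good pair with least value $\gamma$. Its sequent has no true bounded formula, so $\sigma$ is not a leaf.

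We reach a contradiction by finding a good pair $(\sigma^\frown w,\xi)$ with $\beta\le\xi<\gamma$. The old formulas remain false by persistence, so only the new formula, if any, needs attention.

- *The step adds a negated axiom, or the redex is existential and not $\Sigma$.* Take the only child and $\xi=\beta+1$. A new $\Sigma$-formula denies equality or extensionality, so it is false. A new $\Pi_1$-formula denies infinity, or an instance of pairing, union or separation with parameters in $L_{\beta+1}$. It is false in $L_{\beta+2}$.
- *The redex is $\Sigma$ or $\Pi_1$.* Take $\xi=\beta$ and a child whose new formula is false in $L_\gamma$. For $\lor$ and $\exists$ this is automatic. For $\land$ choose a false conjunct, and for $\forall$ choose a counterexample in $L_{\beta+1}$.
- *The redex is $(\forall x\in a\,\exists y\,\psi)\land\neg\exists z\,\forall x\in a\,\exists y\in z\,\psi$.* Put $\delta=\Theta(\sigma^\frown0,\beta)$, so that $\beta<\delta<\gamma$. If the first conjunct is false in $L_\delta$, take $(\sigma^\frown0,\beta)$. Otherwise $z=L_\delta$ refutes the second conjunct, and we take $(\sigma^\frown1,\delta)$.

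These cases exhaust the subformulas of the negated axioms that can occur as a redex. ∎
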